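# TARSKI'S PROBLEMS FOR FREE LATTICE-ORDERED GROUPS

Claude

*Autonomous unpublished manuscript*

**Abstract**

A. M. W. Glass asked the following question, which is recorded in [3, Problem 1.18]: *Do free lattice-ordered groups of different finite ranks have different first order theories?* The two preceding problems in that list ask whether the theory, or at least the universal theory, of such a group of rank $n\ge 2$ is decidable. We will answer all three. The free lattice-ordered group $F_n$ is bi-interpretable with arithmetic, so one sentence characterizes it among all finitely generated lattice-ordered groups. Its universal theory is undecidable, and so is the solvability of a single equation with coefficients in $F_n$. The rank is determined even by the theory of the underlying group.

2020 *Mathematics Subject Classification:* Primary 06F15; Secondary 03B25, 03C60, 20F60

## 1 Introduction

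Tarski's problems on free groups have well-known answers. The non-abelian free groups are elementarily equivalent [10, 18] and their theory is decidable [10]. Earlier, Makanin [13] had found algorithms for their equations and their universal theory. The corresponding questions for the free lattice-ordered group (*$\ell$-group*) $F_n$ on $n$ generators are Problems 1.16, 1.17 and 1.18 in the collection of Bludov, Glass, Kopytov and Medvedev [3].

The closest earlier results are these. Holland and McCleary [9] solved the word problem for $F_n$. Glass, Macintyre and Point [8] showed that free *abelian* $\ell$-groups of different finite ranks have different theories, undecidable exactly from rank 3 on. Glass and Gurevich [7] constructed a finitely presented $\ell$-group with insoluble word problem, so the universal theory of the class of *all* $\ell$-groups is undecidable.

We work in the language $\{\cdot,{}^{-1},1,\vee,\wedge\}$ and use the following notion, see Nies [15].

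**Definition 1.1** *A finitely generated $\ell$-group is quasi-finitely axiomatizable if, up to isomorphism, it is the only finitely generated $\ell$-group satisfying a certain first order sentence.*

**Main Theorem 1.2** *For $2\le n<\omega$ the following holds.*

(a) *$F_n$ is bi-interpretable (with parameters) with $(\mathbb N,+,\cdot)$.*

(b) *$F_n$ is quasi-finitely axiomatizable and a prime model of its theory. Moreover $F_n\not\equiv F_m$ for all $m\le\omega$ different from $n$.*

(c) *The universal theory of $F_n$ is undecidable. No algorithm decides whether an equation with coefficients in $F_n$ has a solution in $F_n$.*

The order can be recovered from the multiplication up to reversal, which will give a

**Corollary 1.3** *The underlying groups of the $F_n$ $(2\le n\le\omega)$ have pairwise different, undecidable theories.*

From now on let $2\le n\le\omega$, let $F=F_n$, and let $G\subseteq F$ be the free group on the same generators $x_1,x_2,\dots$. Groups act on the right. Let $X$ be the compact metrizable space of all right orders $P$ of $G$, that is, of the total orders $<_P$ preserved by right multiplication. A basic neighbourhood of $P$ consists of the orders which agree with $P$ on a given finite set. The group $G$ acts on $X$ by
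$$v<_{Pu}w\iff uv<_Puw .$$
The right regular action of $G$ on the chain $(G,<_P)$ extends to an action of $F$, with pointwise lattice operations. We write it as $u\mapsto u\cdot_Pf$. By a theorem of Conrad [5], these actions of $F$ are jointly faithful.

**Definition 1.4** *A right order $P\in X$ is flexible if it has the following properties.*

(i) *If $u_0<_P\dots<_Pu_k$ and $v_0<_P\dots<_Pv_k$ in $G$, then some $h\in F$ satisfies $u_i\cdot_Ph=v_i$ for all $i\le k$.*

(ii) *The orbit $PG$ is dense in $X$.*

(iii) *$Pu\ne P$ for all $1\ne u\in G$.*

Near a flexible order, three elements of $F$ suffice to code any finite sequence from $F$. This will replace Gödel's $\beta$-function. The general plan of defining arithmetic and coding finite sequences was used for free associative algebras in [11]. The supply of flexible orders comes from the next theorem, which is proved in Section 4.

**Theorem 1.5** *The flexible orders are dense in $X$.*

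## 2 Proof of Main Theorem 1.2 (a) and (b)

We write $f^g=g^{-1}fg$ and $|f|=f\vee f^{-1}$, and $f\perp g$ means $|f|\wedge|g|=1$. The following facts hold in every $\ell$-group, see [6]. The lattice is distributive. The elements $f\perp e$ form a subgroup, and they commute with $e$. Every element of the $\ell$-subgroup generated by a set is a finite join of finite meets of group words in that set.

Let $f=\bigvee_i\bigwedge_jw_{ij}\in F$ with $w_{ij}\in G$, and put
$$f(P)=1\cdot_Pf=\max_i\min_jw_{ij},$$
computed in $<_P$. The function $P\mapsto f(P)$ is locally constant and has finite range. We have
$$u\cdot_Pf=u\,f(Pu),\qquad (fg)(P)=f(P)\cdot_Pg. \tag{2.1}$$
So by Conrad's theorem this function determines $f$.

Let $[f]=\{P:f(P)\neq1\}$ be the *support* of $f$. Then $f\perp g$ if and only if $[f]\cap[g]=\emptyset$. The sets $\{P:w_1,\dots,w_k>_P1\}$ form a base of $X$, and such a set is the support of $1\vee(w_1\wedge\dots\wedge w_k)$. Hence the supports form a base as well.

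We write $f\equiv_eg$ for the first order condition $fg^{-1}\perp e$. It says that $f(P)=g(P)$ for all $P\in[e]$. Thus
$$\equiv_e\ \text{ is an equivalence relation compatible with }\vee,\ \wedge\text{ and right multiplication.} \tag{2.2}$$

We also need to pass between right orders and actions on the real line, as with the diagrams of [9]. Any choice of increasing homeomorphisms of $\mathbb R$ for the generators gives an *action* of $F$ on $\mathbb R$. Call $Q\in X$ *compatible* with $t\in\mathbb R$ if $tu<tv$ implies $u<_Qv$ for $u,v\in G$. Such a $Q$ exists, because ties can be broken by a fixed right order. It satisfies
$$tf=t\,f(Q)\quad\text{for all }f\in F. \tag{2.3}$$

Conversely, let $P\in X$ and let $B\ni1$ be a finite set of reduced words closed under initial segments. Choose an order embedding $\iota:(B,<_P)\to(0,1)$. The finite partial maps
$$\theta_i:\iota(u)\longmapsto\iota(ux_i)\qquad(u,ux_i\in B) \tag{2.4}$$
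are increasing and have no fixed points. In any action extending them we have $\iota(1)u=\iota(u)$ for $u\in B$. Hence every order compatible with $\iota(1)$ agrees with $P$ on $B$.

PROOF of (a). Put $x=x_1$ and $y=x\vee1$, and consider the definable set
$$N=\{f\in F: fx=xf,\ \ f\wedge(x^{-1}\vee1)=1\}.$$
Our first claim is that
$$N=\{y^k:k\in\mathbb N\}. \tag{2.5}$$

We have $y^k(P)=x^k$ if $x>_P1$, and $y^k(P)=1$ otherwise. As $y$ commutes with $x$, this gives $y^k\in N$.

Now let $f\in N$. From (2.1) and $xf=fx$ we get $f(Px)=x^{-1}f(P)x$. Since $f$ has finite range, $f(P)$ commutes with a non-trivial power of $x$. Hence $f(P)=x^{c(P)}$ for some function $c:X\to\mathbb Z$ with finite range. The second equation defining $N$ gives $c(P)=0$ if $x<_P1$, and $c(P)\ge0$ if $x>_P1$. So it is enough to show $c(P_0)=c(P_1)$ whenever $x$ is positive in both $P_0$ and $P_1$.

Let $B$ contain $x$ and all words in an expression of $f$ as a join of meets. Use (2.4) to choose actions $\alpha_0,\alpha_1$ for $P_0,P_1$, both with $\iota(1)=t=\frac12$. For $s\in[0,1]$ let each $x_i$ act by the increasing homeomorphism $(1-s)\alpha_0(x_i)+s\alpha_1(x_i)$. Joint continuity in $s$ and the real argument is preserved by composition, inversion, maximum and minimum. Hence $tg$ depends continuously on $s$ for each $g\in F$.

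For every $s$ we have $tx>t$. By (2.3), $tf=tx^k$ for exactly one integer $k$, and $k$ lies in the range of $c$. The values of $k$ partition $[0,1]$ into finitely many closed sets, so $k$ is constant. Its values at the endpoints are $c(P_0)$ and $c(P_1)$, and (2.5) follows.

We identify $k\in\mathbb N$ with $y^k\in N$. Addition and order of $\mathbb N$ become multiplication and order of $F$, and we may quantify over natural numbers. For $\bar h=(h_0,h_1,h_2)\in F^3$ and $i\in\mathbb N$ let
$$\beta(\bar h,i)=h_0\,y^i\,h_1\,y^{-i}\,h_2 .$$
Our second claim is that for all $f_0,\dots,f_k\in F$ and every non-empty open $U\subseteq X$,
$$\text{there are } e\ne1 \text{ and }\bar h\text{ with }[e]\subseteq U\text{ and }\beta(\bar h,i)\equiv_ef_i\text{ for all }i\le k. \tag{2.6}$$

By Theorem 1.5 we can choose a flexible $P\in U$, and we work in the chain $(G,<_P)$. By Definition 1.4 (ii) there is $u\in G$ with $u<ux$. By (i) every open interval is an image of $(u,ux^2)$, which contains $ux$. So the chain is dense. Using (i) again, choose $h_2$ such that all the elements
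$$t_i=f_i(P)\cdot_Ph_2^{-1}\qquad(i\le k)$$
lie strictly between $u$ and $ux$. Then $ux^i<t_ix^i<ux^{i+1}$. Hence both sequences $(ux^i)_{i\le k}$ and $(t_ix^i)_{i\le k}$ are strictly increasing, and some $h_1\in F$ maps the first onto the second.

Put $h_0=u$. Since $u<ux$ and $t_i<t_ix$, the element $y$ acts like $x$ on all $ux^j$ and $t_ix^j$. Thus the five factors of $\beta(\bar h,i)$ act as follows:
$$1\longmapsto u\longmapsto ux^i\longmapsto t_ix^i\longmapsto t_i\longmapsto f_i(P).$$
So $\beta(\bar h,i)$ and $f_i$ have the same value at $P$, and hence on a neighbourhood of $P$. Any sufficiently small support $[e]\ni P$ gives (2.6).

Next we define powers. For $f,g\in F$ and $k\in\mathbb N$, the equation $g=f^k$ is equivalent to
$$\forall e\,\forall\bar h\ \Big[\big(\beta(\bar h,0)\equiv_e1\ \text{ and }\ \forall i<k\ \ \beta(\bar h,i+1)\equiv_e\beta(\bar h,i)f\big)\ \Rightarrow\ \beta(\bar h,k)\equiv_eg\Big]. \tag{2.7}$$
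Indeed, by (2.2) the premise implies $\beta(\bar h,i)\equiv_ef^i$ for $i\le k$, so $g=f^k$ satisfies (2.7). If $g\ne f^k$, apply (2.6) to $f_i=f^i$ and the non-empty open set $\{P:g(P)\ne f^k(P)\}$. The resulting $e,\bar h$ violate (2.7).

Taking $f\in N$, we see that multiplication of natural numbers is definable. Hence every arithmetical relation on $N$ is definable in $F$ from the parameter $x$.

Now let $n<\omega$. A *program* is a finite list of instructions which computes $f_0=1,f_1,\dots,f_k$, where each $f_i$ with $i>0$ is prescribed to be one of
$$f_jx_s,\quad f_jx_s^{-1},\quad f_j\vee f_{j'},\quad f_j\wedge f_{j'}\qquad(j,j'<i,\ s\le n).$$
Enumerate the programs effectively, and let $\varepsilon(p)$ be the last element computed by the $p$-th one. The map $\varepsilon:\mathbb N\to F$ is onto, since every element is a join of meets of group words. We claim that
$$\varepsilon:N\to F\ \text{ is definable from }x_1,\dots,x_n. \tag{2.8}$$

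The length $k$ and the instructions of the $p$-th program are recursive in $p$. So we can express the following condition on $p$ and $g$: whenever $\beta(\bar h,0)\equiv_e1$ and the sequence $(\beta(\bar h,i))_{i\le k}$ obeys every instruction modulo $\equiv_e$, then $\beta(\bar h,k)\equiv_eg$. By (2.2), any such sequence agrees modulo $\equiv_e$ with the true computation, so $g=\varepsilon(p)$ satisfies the condition. No other $g$ does, by (2.6) applied to the true computation and the open set on which $g$ and $\varepsilon(p)$ differ. This shows (2.8).

Equality in $F$ means derivability from the finitely many laws of $\ell$-groups. Hence the preimages under $\varepsilon$ of equality and of the graphs of the operations are recursively enumerable, and $\varepsilon$ interprets $F$ in $(\mathbb N,+,\cdot)$. Of the two composite interpretations, one is definable in $F$ by (2.8). The other is given by the recursively enumerable relation $\varepsilon(p)=y^k$. This proves (a).

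PROOF of (b). By a theorem of Khélif, a finitely generated structure in a finite language which is bi-interpretable (with parameters) with arithmetic is quasi-finitely axiomatizable and prime. See [12], [15, Section 7], and also [1, Section 2]. This gives the first assertion.

Suppose $F_m\equiv F_n$ with $m$ finite. Then $F_m\cong F_n$, so $F_m$ maps onto the lexicographically ordered group $\mathbb Z^n$. All subgroups of $\mathbb Z^n$ are sublattices, so it is generated as a group by $m$ elements. Thus $m\ge n$, and by symmetry $m=n$.

Finally suppose $F_\omega\equiv F_n$. By (2.5) and (2.8) there is a finite tuple $\bar g$ in $F_\omega$ from which we can define a totally ordered subset $N'$ and a function from $N'$ onto $F_\omega$. Consider the automorphism interchanging two generators which do not occur in $\bar g$. It induces an order preserving permutation of $N'$ whose square is the identity. So it fixes $N'$ pointwise, and hence all of $F_\omega$. This is a contradiction. $\square$

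**Proposition 2.1** *There is a formula in the language of groups, independent of $n\le\omega$, which defines from a parameter $u\in F$ a set $K(u)$ with the following properties.*

(a) *If $u>1$, then $K(u)=\{f:f\ge1\}$. If $u<1$, then $K(u)=\{f:f\le1\}$.*

(b) *If $u$ is incomparable with $1$, then $u\notin K(u)$.*

**Proof of Corollary 1.3**: The group theoretic condition $1\ne u\in K(u)$ holds for some $u$, and for each such $u$ the set $K(u)$ gives the order of $F$ or its reverse. With the reversed order, $F$ is still a free $\ell$-group on the same generators. So each sentence about the $\ell$-group $F$ translates, effectively and independently of $n$, into an equivalent sentence about its underlying group. Now use Main Theorem 1.2 (b), together with Corollary 3.2 below for undecidability. $\square$

**Proof of Proposition 2.1**: By (2.1), $F$ acts on $X$ by the homeomorphisms $P\mapsto P\,f(P)$. The open set $M(f)$ of points moved by $f$ is contained in $[f]$, and it is dense in $[f]$ by Theorem 1.5 and Definition 1.4 (iii). So the action is faithful, and every non-empty open set contains $M(e)$ for some $e\ne1$.

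For a group acting in this way on a Hausdorff space we have Rubin's criterion, in the form proved by Belk, Elliott and Matucci [2]. Let $\delta(f,g)$ say that for every $h$ not commuting with $f$ there are $f_1,f_2$ centralizing $g$ such that the commutator $[f_1,[f_2,h]]$ is non-trivial and centralizes $g$. Then
$$M(f)\cap M(g)=\emptyset\ \Rightarrow\ \delta(f,g)\ \Rightarrow\ M(f)\cap M(g^{12})=\emptyset .$$
As $[g^{12}]=[g]$, the group formula $\delta$ defines $\perp$ in $F$.

For $P\in[f]$, call the sign of $f(P)$ in $<_P$ the *sign of $f$ at $P$*. The formula
$$A(f,g):\qquad \exists e\,\exists h\ \big(e\not\perp f,\ \ h\equiv_e1,\ \ fh\equiv_eg\big)$$
says that $f$ and $g$ have the same sign at some point. Indeed, if it holds and $P\in[e]\cap[f]$, then $h$ fixes $1$ in $(G,<_P)$ and maps $f(P)$ to $g(P)$. Conversely, if the signs agree somewhere, then they agree at a flexible $P$. Definition 1.4 (i) provides $h$, and we take a small support $[e]\ni P$.

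For $v\in G$, the sign of $vuv^{-1}$ at $P$ is the sign of $u$ at $Pv$. Conjugation in $F$ does not change which signs an element takes, since it preserves the conditions $u\ge1$ and $u\le1$. Hence, by Theorem 1.5 and Definition 1.4 (ii), $\exists h\,A(f,u^h)$ holds exactly when some sign is taken both by $f$ and by $u$, possibly at different points. The set
$$K(u)=\{f:\neg\exists h\ A(f^{-1},u^h)\}$$
is as required. $\square$

## 3 Proof of Main Theorem 1.2 (c)

We consider deterministic Turing machines $M$ which start on the first cell of a blank, one-way infinite tape and never leave the tape. Each has an accepting and a rejecting state, in which it idles forever. The set of accepting machines and the set of rejecting machines are recursively inseparable, see [17]. Following Trakhtenbrot's method, we will use this inseparability in place of the halting problem.

**Proposition 3.1** *From $M$ one can compute a finite system $S_M(x,d,\bar b)$ of $\ell$-group equations with the following properties.*

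(a) *If $M$ rejects, then every solution of $S_M$ in any $\ell$-group has $d=1$.*

(b) *There is an element $d_*>1$ of $F_2$, independent of $M$, such that if $M$ accepts, then $S_M(x_1,d_*,\bar b)$ has a solution $\bar b$ in $F_2$.*

Part (c) of the Main Theorem is contained in the following

**Corollary 3.2** *Let $H$ be any $\ell$-group containing $F_2$. Then the set of quasi-identities true in $H$ is undecidable, and so is the solvability in $H$ of one equation with coefficients in $F_2$.*

**Proof of the corollary**: A finite system of equations $t_i=1$ is equivalent to the single equation $\bigvee_i|t_i|=1$. If $M$ rejects, then the quasi-identity $S_M\Rightarrow d=1$ holds in $H$, and $S_M(x_1,d_*,\bar b)$ has no solution. If $M$ accepts, both statements fail. An algorithm for either problem would separate the two sets of machines. $\square$

**Proof of Proposition 3.1**: Let the alphabet $\Sigma$ consist of the tape symbols, the pairs (state, tape symbol), and a separator $\#$. Let $C_t$ be the word describing the first $t+2$ cells at time $t$. The head is then among the first $t+1$ cells. Write the run as
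$$s_0s_1s_2\dots=\#\,C_0\,\#\,C_1\,\#\,C_2\dots$$
and put $\tau_i=s_is_{i+1}s_{i+2}$.

For $\tau\in\Sigma^3$ we define a word $\rho(\tau)$ of length 1 or 2. If the middle letter of $\tau$ is $\#$, then $\rho(\tau)$ is a blank followed by $\#$. Otherwise $\rho(\tau)$ is the next content of the middle cell, where $\#$ counts as a neighbour without the head. For triples which cannot occur we take any letter. Then
$$s_0s_1s_2\dots=s_0s_1s_2s_3\,\rho(\tau_0)\,\rho(\tau_1)\,\rho(\tau_2)\dots \tag{3.1}$$
Let $\lambda(i)$ be the position at which $\rho(\tau_i)$ begins in (3.1). So $\lambda(0)=4$, the function $\lambda$ is strictly increasing, and $\lambda(i)\ge i+4$. Call a triple *accepting* or *rejecting* if its first letter carries the corresponding state.

The unknowns $\bar b$ are $b$, $m$ and $c_\sigma$ $(\sigma\in\Sigma)$. For $\tau=\sigma_0\sigma_1\sigma_2$ we abbreviate
$$m_\tau=m\wedge c_{\sigma_0}\wedge c_{\sigma_1}^{\,x^{-1}}\wedge c_{\sigma_2}^{\,x^{-2}} .$$
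The system $S_M$ consists of the following conditions, each of which can be written as an equation.

(S1) $1\le d\le m$, $\quad d^{x^j}\le c_{s_j}$ for $0\le j<4$, $\quad d\perp bx^{-4}$.

(S2) For every non-accepting $\tau$, with $\rho(\tau)=\pi_0\dots\pi_{p-1}$,
$$m_\tau^{\,x}\le m,\qquad m_\tau^{\,bx^j}\le c_{\pi_j}\ \ (0\le j<p),\qquad m_\tau\perp xbx^{-p}b^{-1}.$$

(S3) $m_\tau=1$ for every rejecting $\tau$.

Put $d_i=d^{x^i}$ and $g_i=x^ibx^{-\lambda(i)}$. If $p$ is the length of $\rho(\tau_i)$, then
$$g_{i+1}=x^i(xbx^{-p}b^{-1})x^{-i}\,g_i .$$
The elements disjoint from $d$ form a subgroup centralizing $d$. So in any $\ell$-group, $d\perp g_i$ implies
$$d_i^{\,b}=d_{\lambda(i)}\qquad\text{and}\qquad \big(\,d\perp g_{i+1}\iff d_i\perp xbx^{-p}b^{-1}\,\big). \tag{3.2}$$

For (a), suppose that $M$ rejects and consider any solution of $S_M$. We show by induction on $i$ that
$$d_i\le m,\qquad d_j\le c_{s_j}\ \ (0\le j<\lambda(i)),\qquad d\perp g_i. \tag{3.3}$$
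For $i=0$ this is (S1). If (3.3) holds for $i$, then $1\le d_i\le m_{\tau_i}$, because $i+2<\lambda(i)$. The triple $\tau_i$ is not accepting, so the three conditions of (S2) hold with $d_i$ in place of $m_{\tau_i}$. By (3.1) and (3.2) they give (3.3) for $i+1$.

Some $\tau_i$ is rejecting, and then (S3) gives $d_i=1$. Hence $d=1$.

For (b) we work in $F_2$ and put $x=x_1$, $z=x_2$, $l=z^{-1}$ and $r=xz^{-1}$. Let $U$ be the basic open set of all right orders in which
$$l<1<x<r,\qquad lx<l,\qquad rx<r .$$
To see that $U\ne\emptyset$, let $z$ act on $\mathbb R$ by $t\mapsto(t+1)/3$, and let $x$ send $-1,0,2$ to $-2,1,\frac32$ respectively. Any order compatible with $0$ is in $U$. Fix $d=d_*>1$ with $[d]=U$.

In every $P\in U$ the sequence $(x^i)_{i\in\mathbb Z}$ increases, while $(lx^i)$ and $(rx^i)$ decrease. Thus $x^i<rx^i\le r$ for $i\ge0$, and $x^i>lx^i\ge l$ for $i\le0$. It follows that
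$$l<x^i<r,\quad\text{equivalently}\quad 1<x^iz<x,\qquad\text{for all }i\in\mathbb Z. \tag{3.4}$$
For $i\ge1$ we get $x^iz<_Px^i$. So $z$ is negative in $Px^i$, and $Px^i\notin U$. Hence the supports $[d_i]=Ux^i$ $(i\in\mathbb Z)$ are pairwise disjoint.

To find $b$ we use a simple interpolation rule, valid in any right order $P$ for elements $u_i,v_i,w_{ij}\in G$ $(i,j\le k)$:
$$\text{If }u_iw_{ij}\ge v_i\text{ and }u_jw_{ij}\le v_j\text{ for all }i,j,\text{ then }\bigvee_i\bigwedge_jw_{ij}\text{ maps each }u_q\text{ to }v_q. \tag{3.5}$$
Indeed, at $u_q$ the $q$-th meet has value at least $v_q$, while for every $i$ the $i$-th meet has value at most $u_qw_{iq}\le v_q$.

Now let $M$ accept, and let $k$ be least with $\tau_k$ accepting. For $0\le i,j\le k$ put
$$w_{ii}=x^{\lambda(i)-i},\qquad w_{ij}=zx^{\lambda(i)}\ \ (i<j),\qquad w_{ij}=x^{-j}z^{-1}\ \ (i>j),$$
and let $b=\bigvee_i\bigwedge_jw_{ij}$. Let $P\in U$ and use (3.4). If $i<j$, then both $x^iw_{ij}$ and $x^jw_{ij}$ lie between $x^{\lambda(i)}$ and $x^{\lambda(i)+1}\le x^{\lambda(j)}$. If $i>j$, then $x^iw_{ij}\ge r>x^{\lambda(i)}$ and $x^jw_{ij}=l<x^{\lambda(j)}$. So (3.5) gives $x^i\cdot_Pb=x^{\lambda(i)}$ for all $P\in U$, that is,
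$$d\perp g_i\qquad(0\le i\le k). \tag{3.6}$$

For finite $I\subseteq\mathbb Z$ let $d_I=1\vee\bigvee_{i\in I}d_i$. The $d_i$ are pairwise disjoint, so $d_I\wedge d_J=d_{I\cap J}$. Also $d_I^{\,x}=d_{I+1}$. We choose
$$m=d_{\{0,\dots,k\}},\qquad c_\sigma=d_{\{j\,:\,0\le j<\lambda(k),\ s_j=\sigma\}} .$$
Then (S1) holds, and $m_\tau=d_I$ with $I=\{i:0\le i\le k,\ \tau_i=\tau\}$.

If $\tau$ is rejecting, then $I$ is empty, which gives (S3). If $\tau$ is not accepting, then each $i\in I$ satisfies $i+1\le k$ and $\lambda(i+1)\le\lambda(k)$. By (3.1), (3.2) and (3.6), the conditions of (S2) hold with $d_i$ in place of $m_\tau$. Taking the join over $i\in I$ gives (S2). $\square$

## 4 The existence of flexible orders

We still have to prove Theorem 1.5. Right orders on which $F$ acts with the transitivity of Definition 1.4 (i) go back to McCleary [14], and dense orbits in $X$ were found by Clay [4] and Rivas [16]. We need all three properties on a dense set of orders, so we include a proof. It uses the technique, familiar from these papers, of changing an action far away from a given finite diagram.

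**Lemma 4.1** *For each generator $x_i$ let $\theta_i$ be a finite increasing partial map of $(0,1)$ into itself without fixed points. Let $\varphi_1,\dots,\varphi_q$ be increasing homeomorphisms of $[0,1]$. Then there are an action on $\mathbb R$ extending the $\theta_i$ and elements $g_1,\dots,g_q\in G$ such that $g_k$ acts on $[0,1]$ as $\varphi_k$.*

PROOF. Let $tx_1=t+1$ for $|t|\ge2$, and interpolate linearly between these values and those of $\theta_1$. No node of the interpolation is fixed, so the fixed points of $x_1$ form a finite set $E\subseteq(-2,2)$.

Extend $\theta_2$, one point at a time, to a finite increasing map in $(-2,2)$ which is defined on $E$ and has no fixed points. Let $x_2$ extend this map and be the identity outside $(-2,2)$. Extend the other $\theta_i$ arbitrarily.

The orbit of $0$ under $\langle x_1,x_2\rangle$ is unbounded above, since a finite supremum would be a common fixed point. Choose $v\in\langle x_1,x_2\rangle$ with $0v>2$. Choose $R>2$ above the images of $[0,1]$ under all initial segments of $v$. Now take $v_k=vx_1^{p_k}$ with $p_k\ge0$ such that the intervals
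$$J_k=[0,1]v_k=[0,1]v+p_k$$
are pairwise disjoint and lie to the right of $R$.

Redefine $x_2$ on $J_k$ as $v_k^{-1}\varphi_kv_k$. This map fixes the endpoints of $J_k$, so $x_2$ remains an increasing homeomorphism. The action of $v_k$ on $[0,1]$ is unchanged, because it applies $x_2^{\pm1}$ only to points below $R$. Hence $g_k=v_kx_2v_k^{-1}$ is as required. $\square$

**Proof of Theorem 1.5**: By Baire's theorem it is enough to show that each part of Definition 1.4 is ensured by countably many open dense conditions. To check density, fix $P\in X$ and an arbitrarily large finite set $B$ as in (2.4). We will extend the maps (2.4) by Lemma 4.1 and take an order $Q$ compatible with $\iota(1)$. Then $Q$ agrees with $P$ on $B$.

For (i), fix tuples $\bar u,\bar v$ of equal length. The condition is that one of them is not strictly increasing, or that some $h\in F$ maps $\bar u$ to $\bar v$. It is open, since $u\cdot_Ph=(uh)(P)$ is locally constant. Suppose both tuples are increasing in $P$ and contained in $B$. For $i\ne j$ choose an increasing homeomorphism of $[0,1]$ which sends $\iota(u_i)$ slightly above $\iota(v_i)$ and $\iota(u_j)$ slightly below $\iota(v_j)$. Realize these homeomorphisms by elements $w_{ij}\in G$, and put $w_{ii}=u_i^{-1}v_i$. Then (3.5) applies in $Q$ and gives $h$.

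For (ii), fix a non-empty basic open set $V$. The condition that the orbit meets $V$ is open. Choose $P'\in V$, and let $B$ be so large that every order agreeing with $P'$ on $B$ is in $V$. Embed $(B,<_P)$ into $(0,\frac12)$ by $\iota$ and $(B,<_{P'})$ into $(\frac12,1)$ by $\iota'$. Apply the lemma to the unions of the two families of maps (2.4), and obtain $g\in G$ with $\iota(1)g=\iota'(1)$. Then $Qg$ is compatible with $\iota'(1)$, so $Qg\in V$.

For (iii), fix $u\ne1$. The condition $Pu\ne P$ is open. Assume $u\in B$, and use the lemma to obtain $g\in G$ which moves $\iota(1)$ up and $\iota(u)$ down. Then $g>_Q1$ and $ug<_Qu$. So $g$ is positive in $Q$ and negative in $Qu$, and $Qu\ne Q$. $\square$
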